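\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\slam}{\sigma_{\text{lam}}}
\begin{document}

\title{On-off Intermittency in Electroconvection with a Continuum of Modes:\\
Proof and Breakdown of the $-3/2$ Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the distribution of long laminar phases in nematic electroconvection
under a dichotomous stochastic voltage from the linearized electrohydrodynamic
equations, keeping a continuum of wave numbers and thermal noise. If one wave
number is marginal, the exponent is exactly $-3/2$. At the transition between
the conductive and dielectric regimes two are marginal, and laminar phases that
start with both roll systems present have the exponent
$-1-\pi/[2\arccos(-\rho)]$, where $\rho$ is an explicit correlation
coefficient. We prove $0<\rho<1$, so this exponent lies strictly between $-2$
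and $-3/2$. In both cases we obtain the scaling form near threshold and the
divergence of the mean duration.
\end{abstract}
\maketitle

When the growth rate of a marginal mode fluctuates, long quiescent (laminar)
phases alternate with bursts. This on-off intermittency was first analyzed for
coupled oscillators \cite{Fujisaka} and for maps \cite{Platt}, where the
logarithm of the amplitude performs a random walk. The duration $\tau$ of a
laminar phase is then a first-passage time with density
$p(\tau)\sim\tau^{-3/2}$, cut off by drift or additive noise
\cite{Ding,Noise}. Other exponents are known for drives with long memory
\cite{Ding} or heavy tails \cite{vanKan}, but for bounded, rapidly
decorrelating noise $-3/2$ is regarded as universal. Here we prove this law for
a spatially extended system, and show that it can fail at a distinguished point
of the threshold curve.

Electroconvection (EC) in nematics is a standard experimental example. John,
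Stannarius, and Behn \cite{John99} observed the exponent $-3/2$ in the contrast
of the roll pattern, in both the conductive and the dielectric regime. Their
simulations reproduced it at the sample stability threshold $U_c$
\cite{Behn98}. For $\Delta U=U-U_c>0$ they found a cutoff
$\exp(-\text{const}\,\Delta U^2\tau)$ and a mean duration
$\bar\tau\sim\Delta U^{-1}$. These simulations, and those of the later study
\cite{John02}, follow a single test mode.

Rigorous results exist for a single product of random matrices. They include
the tail \cite{GLP} and the local asymptotics \cite{GQX} of the first-passage
time at zero Lyapunov exponent, and near-critical limits of escape and
occupation counts \cite{CLR}. The contrast of an extended pattern, however, is
an integral over a continuum of such products, all driven by the same noise.
Our treatment builds on the theory of exit times from cones. The wedge exponent
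of Brownian motion goes back to Spitzer \cite{Spitzer}. Denisov and Wachtel
\cite{DW} transferred it to random walks by Gaussian coupling and iteration
over time scales, a strategy that we adopt. There are extensions to Markov
chains \cite{DZ} and an application to two populations in a common environment
\cite{Arapov}.

In this paper we show that the contrast is controlled by one walk for each
marginal wave number. We compute the covariance of these walks and prove that
the conductive and dielectric walks are positively but never perfectly
correlated. The three laws found numerically in \cite{John99} then follow as
the case $\theta=1/2$ of a scaling law with $p\sim\tau^{-1-\theta}$ and
$\bar\tau\sim\Delta U^{2\theta-2}$. Where the two regimes meet we find
$1/2<\theta<1$.

We use the equations of \cite{John99,Behn98}. The field is $E\xi(t)$, where
$E=U/d$, $d$ is the cell gap, and $\xi=\pm1$ changes sign at the points of a
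Poisson process of rate $\alpha$. The amplitudes $\vec z=(q,\psi)$ of space
charge and director curvature at wave number $k$ obey
\begin{equation}\label{ehd}
\dot{\vec z}=-\begin{pmatrix}1/T_q&\sigma_HE\xi\\ aE\xi&\Lambda\end{pmatrix}
\vec z,\qquad \Lambda=\Lambda_1-\Lambda_2E^2 .
\end{equation}
Here $k$ ranges over a finite union $K$ of compact intervals, the coefficients
are smooth in $k$, and $1/T_q$ and $\Lambda$ are positive. Let
${\bf T}_k(t,s)$ be the propagator. The largest Lyapunov exponent is
\begin{equation}\label{lyap}
\lambda(k,U)=\inf_{t>0}\,t^{-1}\,\Ex\ln\|{\bf T}_k(t,0)\|,
\end{equation}
and the threshold is given by $\max_k\lambda(k,U_c)=0$.

As the contrast we take the root mean square of $\psi$ in a statistically
homogeneous layer, for a given drive:
\begin{align}\label{contrast}
\sigma^2(t)=\int_K\!dk\,\Big[&{\bf T}_k(t,0){\bf S}_k{\bf T}_k(t,0)^{\top}
\nonumber\\
&+\epsilon^2\!\int_0^t\!ds\,{\bf T}_k(t,s){\bf N}_k{\bf T}_k(t,s)^{\top}
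\Big]_{\psi\psi}.
\end{align}
The matrix ${\bf S}_k$ is the structure factor left by the preceding burst, and
$\epsilon^2{\bf N}_k$ is the covariance of the thermal forces. We put
$L=\ln(1/\epsilon)$. A laminar phase starts with $\sigma(0)<\slam$ and ends at
the first time $\tau$ with $\sigma(\tau)=\slam$.

Let $A$ and $A+\delta$ be the smaller and the larger of the rates $1/T_q$ and
$\Lambda$. If $a\sigma_H\le0$, the coupling in (\ref{ehd}) is triangular or can
be made antisymmetric by rescaling, so $\lambda\le-A$. Otherwise a rescaling
gives
\begin{equation}\label{sym}
\dot x=-Ax+b\xi y,\qquad \dot y=b\xi x-(A+\delta)y,
\end{equation}
with $b=E\sqrt{a\sigma_H}$. For $\delta=0$ the combinations $x\pm y$ grow at
the rates $-A\pm b\xi$, so $\lambda=-A$. A marginal mode therefore has $b>0$
and $\delta>0$. It is conductive if the slow variable $x$ is $\psi$, and
dielectric if $x$ is $q$.

The two regimes must meet at a point where both types are marginal. Indeed, by
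(\ref{lyap}) $\lambda$ is upper semicontinuous in $(k,U,\alpha)$. On the
threshold curve a limit of marginal modes is thus marginal, and it cannot
change type because $\delta=0$ is excluded. The points with a conductive
marginal mode and those with a dielectric one therefore form two closed sets
covering the curve. On a connected curve that contains both regimes these sets
intersect.

We fix $\alpha$ and make three assumptions.

(i) At $U_c$ there are $n=1$ or $n=2$ marginal wave numbers $k_i$, and
$\lambda(k,U_c)\le-c(k-k_i)^2$ near each, with $c>0$. For $n=2$ we exclude the
coincidence $(A_1,\delta_1)=(A_2,\delta_2)$.

(ii) ${\bf S}_k$ and ${\bf N}_k$ are bounded, independent of $U$ and
$\epsilon$, and uniformly positive definite near each $k_i$. The entrance state
${\bf S}_k$ may be random, provided these bounds are not and it is independent
of the later jumps.

(iii) For $\Delta U=\epsilon=0$ and integer $t$, the maximum of $\sigma$ on
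$[0,t]$ equals $\slam$ with probability zero. This excludes at most countably
many values of $\slam$.

To state the result, let $u=\xi y/x$. It changes sign at each jump and obeys
$\dot u=b(1-u^2)-\delta u$ in between. Let $u_i$ be this variable for the mode
$k_i$ at $U_c$, and let $\langle\cdot\rangle$ denote the stationary average,
with $|u_i|<1$. Define
\begin{equation}\label{D}
g_i(u)=\sum_{j\ \text{odd}}\frac{\langle u_i^j\rangle}{j}\,u^j,\qquad
D_{ij}=2\alpha\langle g_i(u_i)g_j(u_j)\rangle .
\end{equation}
We shall prove that $D_{ii}>0$ and that $\rho=D_{12}/\sqrt{D_{11}D_{22}}$
satisfies $0<\rho<1$. Put
\begin{equation}\label{theta}
\theta=\frac12\quad(n=1),\qquad
\theta=\frac{\pi}{2\arccos(-\rho)}\quad(n=2).
\end{equation}
Our main result is that there is a constant $0<V<\infty$ such that
\begin{equation}\label{main}
t^{\theta}\,\Pb(\tau>t)\longrightarrow V F(v,l)
\end{equation}
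whenever $t\to\infty$, $\Delta U\sqrt t\to v\in\mathbb R$, and
$L/\sqrt t\to l\in(0,\infty]$. Moreover, let
$\mu_i=\partial_U\lambda(k_i,U_c)$. If $\epsilon=0$ and some $\mu_i$ is
positive, then as $\Delta U\downarrow0$
\begin{equation}\label{mean}
\Delta U^{2-2\theta}\,\bar\tau\longrightarrow
V\int_0^\infty s^{-\theta}F(\sqrt s,\infty)\,ds\in(0,\infty).
\end{equation}

Only $V$ depends on the entrance state and on $\slam$. The scaling function is
defined as follows. Let $\vec W(s)$ be Brownian motion with covariance
$2{\bf D}s$, and let ${\cal C}=(-\infty,0)^n$. Call $X(s)-X(s')$, $s'\le s$, a
rise of a function $X$. Let $Q(\vec r;v,l)$ be the probability that, for
$0\le s\le1$, the path $\vec r+\vec W(s)+v\vec\mu s$ stays in $\cal C$ and all
rises of its components are smaller than $l$. Then
\begin{equation}\label{F}
F(v,l)=\lim_{{\cal C}\ni\vec r\to0}Q(\vec r;v,l)/h(\vec r),
\end{equation}
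and $F(v,\infty)>0$. Here $h=|r|$ for $n=1$. For $n=2$ the matrix
${\bf D}^{-1/2}$ maps $\cal C$ onto a wedge $0<\arg\zeta<\arccos(-\rho)$ in a
suitable complex coordinate $\zeta$, and $h=\text{Im}\,\zeta^{2\theta}$.
Outside $\cal C$ we set $h=0$.

By taking differences, (\ref{main}) gives the weight of every bin of fixed
logarithmic width, and all statements about $p(\tau)$ are meant in this sense.
For $n=1$ the classical Brownian formulas (cf.\ \cite{Ding,Noise}) evaluate $F$.
For $\epsilon=0$ and $\mu\Delta U\ge0$ they give
\begin{equation}\label{one}
p(\tau)\simeq\frac{V\,\tau^{-3/2}}{\sqrt{4\pi D}}\,
\exp\Big(-\frac{\mu^2\Delta U^2\tau}{4D}\Big),
\end{equation}
and $\bar\tau\simeq V/(\mu\Delta U)$ above threshold. At $U_c$ with thermal
noise they give
\[
\Pb(\tau>t)\simeq\frac{2V}{L}\sum_{j\ge0}e^{-\pi^2(j+1/2)^2Dt/L^2}.
\]

For $n=2$ the exponent has a closed form when the relaxation rates are well
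separated. Let $b_i\to0$ at fixed $\delta_i$ and $\alpha$, with $A_i\to0$ fixed
by marginality. To leading order $g_i(u)=\langle u_i\rangle u$, and
$w_i=\xi u_i$ obeys $\dot w_i=b_i\xi-\delta_iw_i$. Hence
$\langle u_i\rangle=b_i/(\delta_i+2\alpha)$ and
$\langle u_iu_j\rangle=(b_i\langle u_j\rangle+b_j\langle u_i\rangle)/
(\delta_i+\delta_j)$, so that
\begin{equation}\label{weak}
\rho\to\frac{\delta_1+\delta_2+4\alpha}{\delta_1+\delta_2}
\sqrt{\frac{\delta_1\delta_2}{(\delta_1+2\alpha)(\delta_2+2\alpha)}} .
\end{equation}
This expression takes every value in $(0,1)$. For example,
$\delta_1=2\alpha\ll\delta_2$ gives $\rho=1/\sqrt2$, and thus
$p\sim\tau^{-5/3}$ and $\bar\tau\sim\Delta U^{-2/3}$.

We turn to the proof. Positive constants $c,C$ may change from line to line and
are uniform for $U$ near $U_c$. An event is called negligible if its
probability is $O(t^{-J})$ with $J$ as large as we please. We write
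$\|\cdot\|_\gamma$ for the $L^\gamma$ norm, $[X]=X(s)-X(s')$, and
$\vec e=(1,\dots,1)$. Throughout, $t$ is large, $M$ is a fixed constant, and
\[
\beta=1/100,\qquad \eta=t^{3/8}.
\]

We begin with a single mode $k$ in a small neighborhood $K_i$ of $k_i$. With
$y/x=\tanh\phi$, Eq.~(\ref{sym}) becomes
\begin{equation}\label{phi}
\dot\phi=b\xi-\frac\delta2\sinh2\phi,\qquad \frac{d}{dt}\ln|x|=-A+bu .
\end{equation}
A sufficiently large interval $|\phi|\le\phi_0$ is invariant, and two solutions
approach each other at least as fast as $e^{-\delta t}$. In particular the
stationary state is unique. Let $X_k(t)=\int_0^t(-A+bu)\,ds$ with $u(0)=0$. A
different initial value in the invariant interval changes this integral by
$O(1)$. Two such solutions span the plane, and therefore
\begin{equation}\label{norm}
\ln\|{\bf T}_k(s,s')\|=[X_k]+O(1),\qquad \lambda=-A+b\langle u\rangle .
\end{equation}
By induction, each derivative of $\phi$ with respect to $k$ and $U$ solves a
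linear equation with damping at least $\delta$ and a bounded source. These
derivatives are thus bounded and also forget their initial values
exponentially. Consequently the derivatives of $X_k(t)$ with respect to $k$ and
$U$ are $O(t)$, and $\lambda$ is smooth. We put $Y_k=X_k-\lambda t$ and
$X_i=X_{k_i}$, and collect the marginal modes in vectors $\vec X$ and $\vec Y$.

Because of the contraction,
$f(u)=b\int_0^\infty(\Ex_u u(s)-\langle u\rangle)\,ds$ is bounded. The process
$Y_k+f(u)$ is a martingale of finite variation, with a jump $f(-u)-f(u)$ at
each reversal of the field. The same construction applies to $\partial_kY_k$,
with the state $(u,\partial_ku)$. Both quadratic variations are at most $C$
times the number of reversals. The Burkholder--Davis--Gundy inequality then
gives, for all $\gamma\ge2$ and conditionally on the past before $s'$,
\begin{equation}\label{mom}
\Big\|\max_{s'\le s\le s'+T}\big(|[Y_k]|+|[\partial_kY_k]|\big)\Big\|_\gamma
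\le C_\gamma\sqrt T .
\end{equation}

The function $f$ can be found from the transposed product, as in \cite{BQ}. For
$\xi(0)=1$ the solution starting from $(1,u)$ has $x(t)=T_{xx}+uT_{xy}$. The
generators in (\ref{sym}) are symmetric, so ${\bf T}^\top$ is the propagator
for the time-reversed drive, which ends with $\xi=1$. Hence $T_{xy}/T_{xx}$ has
the distribution of $u(t)$ started from $0$. Letting $t\to\infty$ gives
\[
f(u)-f(0)=\langle\ln(1+uu')\rangle ,
\]
where the average is over a stationary $u'$. The martingale jumps are therefore
$-2g(u)$, with $g$ as in (\ref{D}). They occur at rate $\alpha$, and $u$ is
Lipschitz in $U$, so for $T\ge1$
\begin{equation}\label{cov}
\begin{split}
\Ex\vec Y(T)&=O(1),\\
\text{Cov}\,\vec Y(T)&=2{\bf D}T+O(\sqrt T+|\Delta U|T).
\end{split}
\end{equation}

Positivity of $D_{ij}$ comes from monotonicity. By (\ref{phi}), the stationary
value of $y/x$ at time $0$ is an increasing functional of the past drive. Run
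two drives backwards from $\xi(0)=\pm1$, independently until they agree and
together afterwards. The resulting values $w^\pm$ of $y/x$ satisfy $w^+>w^-$,
and both $w^+$ and $-w^-$ are distributed as $u$. Thus $\langle u^j\rangle>0$
for odd $j$, so $g_i$ is increasing and $\langle g_i(u_i)\rangle>0$. Given
$\xi(0)=1$, the drive sampled on a time grid is a ferromagnetic Ising chain.
Increasing functions of such a chain have nonnegative covariance \cite{FKG}.
Refining and extending the grid, we obtain
$D_{ij}\ge2\alpha\langle g_i\rangle\langle g_j\rangle>0$.

Suppose next that $\rho=1$. Then $g_1(u_1)=c_0\,g_2(u_2)$ almost surely, for
some $c_0>0$. At $U_c$ the martingale part of the stationary version of
$X_1-c_0X_2$ vanishes, so $|X_1-c_0X_2|\le C$ at all times. The $X_i$ depend
continuously on the jump times, so this bound holds for every drive, including
a square wave of half-period $T$. For that wave the propagator over one period
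is $({\bf P}{\bf T}^+)^2$, where ${\bf P}=\text{diag}(1,-1)$ and ${\bf T}^+$
propagates over a time $T$ with $\xi=1$. Put $\kappa^2=\delta^2+4b^2$ and
$\omega=\kappa^2/\delta^2>1$. The matrix $e^{(A+\delta/2)T}{\bf P}{\bf T}^+$
has determinant $-1$ and trace $2\omega^{-1/2}\sinh(\kappa T/2)$. The growth of
$X$ per half-period is therefore
\begin{align*}
\chi(T)={}&-(A+\delta/2)T
+\text{arsinh}\big(\omega^{-1/2}\sinh(\kappa T/2)\big)\\
={}&\tfrac12(\kappa-2A-\delta)T-\tfrac12\ln\omega\\
&+(\omega-1)e^{-\kappa T}+O(e^{-2\kappa T})
\end{align*}
for large $T$. The identity $\chi_1=c_0\chi_2$ forces $\kappa_1=\kappa_2$,
$\ln\omega_1=c_0\ln\omega_2$, and $\omega_1-1=c_0(\omega_2-1)$. Since
$(\omega-1)/\ln\omega$ is strictly increasing, $\omega_1=\omega_2$ and $c_0=1$.
Then $\delta_1=\delta_2$, and the linear terms give $A_1=A_2$, contrary to (i).
This proves $0<\rho<1$.

We now approximate $\vec Y$ by Brownian motion. For $|\Delta U|\le Mt^{-1/2}$
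and any initial $u_i$ in the invariant intervals, there is a coupling such
that, outside a negligible event,
\begin{equation}\label{couple}
\max_{s\le t}|\vec Y(s)-\vec W(s)|\le\eta .
\end{equation}
We use a theorem of G\"otze and Zaitsev \cite{GZ}. Let
$\vec Z_1,\dots,\vec Z_N$ be independent, identically distributed (i.i.d.)
vectors in $\mathbb R^n$ with zero mean and unit covariance, and let
$\gamma\ge2$. They can be coupled with i.i.d.\ standard Gaussian vectors so
that the largest distance between corresponding partial sums has $L^\gamma$
norm at most $C_{\gamma,n}N^{1/\gamma}\|\vec Z_1\|_\gamma$.

To apply it, divide $[0,t]$ into $N=\lceil t^{1/3}\rceil$ blocks of length
$T=t/N$, and reset each $u_i$ to $0$ at the start of every block. The block
increments become i.i.d. Resetting and centering them changes $\vec Y$ by
$O(N)$. By (\ref{cov}) the square root of their covariance is
$(2{\bf D}T)^{1/2}+O(1)$, and removing this mismatch costs $O(\sqrt N)$ in
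$L^\gamma$. By (\ref{mom}), the Gaussian coupling and the oscillations within
blocks each cost $O(\sqrt T N^{1/\gamma})$. The total is
$O(t^{(1+1/\gamma)/3})$. By Markov's inequality, (\ref{couple}) fails with
probability $O(t^{1/3-\gamma/24})$.

The next step removes the continuum of wave numbers. Apply (\ref{mom}) and
Markov's inequality on a grid of mesh $1/t$ in $k$ and unit mesh in $s'$ and
$s$. There are $O(t^3)$ grid points, and interpolation costs $O(1)$. Hence,
outside a negligible event,
\begin{equation}\label{fluct}
|[Y_k]|+|[\partial_kY_k]|\le t^\beta\sqrt{1+T},\qquad T=s-s',
\end{equation}
for all $k\in K_i$ and $0\le s'\le s\le t$. Let $|\Delta U|\le Mt^{-1/2}$ and
$\nu=|k-k_i|$. By (i) and the smoothness of $\lambda$,
\[
[X_k]-[X_i]\le(-c\nu^2+C\nu|\Delta U|)T+\nu t^\beta\sqrt{1+T}\le Ct^{2\beta},
\]
where the last step maximizes over $\nu\sqrt T$.

Every other $k$ has $\lambda(k,U_c)<0$. By (\ref{lyap}) there are a time $t_1$
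and a neighborhood of $(k,U_c)$ over which the supremum of
$\ln\|{\bf T}_k(t_1,0)\|$ has negative mean. These suprema, taken on successive
intervals of length $t_1$, are bounded and i.i.d., because reversing the field
amounts to $q\to-q$ and preserves the norm. Hoeffding's inequality and a finite
cover give $\ln\|{\bf T}_k(s,s')\|\le t^\beta-cT$ for all $k$ outside the
$K_i$, except on a negligible event. On the other hand
$[X_i]\ge-C|\Delta U|T-t^\beta\sqrt{1+T}$. Together with (\ref{norm}), these
bounds give
\begin{equation}\label{sup}
\sup_{k\in K}\ln\|{\bf T}_k(s,s')\|\le\max_i\,[X_i]+Ct^{2\beta}.
\end{equation}
Inserting (\ref{sup}) into (\ref{contrast}) yields
$\ln\sigma(s)\le R(s)+Ct^{2\beta}$, where
\[
R(s)=\max_i\,\max\Big\{X_i(s),\ \max_{s'\le s}\,[X_i]-L\Big\}.
\]
This is the largest of the walks $X_i$ after reflection at $-L$. The lower
cutoff imposed in \cite{John99} thus emerges from the thermal forces.

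A lower bound on $\sigma$ requires care, since in a dielectric mode $\psi$
passes through zero. Between jumps $u$ is attracted to the positive root of
$b(1-u^2)=\delta u$. There is therefore a fixed $t_*$ such that $u\ge c$ after
any time $t_*$ without a jump. Call $s\ge t_*+1$ good if $[s-t_*,s]$ contains
no jump. Let $s$ be good, $|k-k_i|\le1/t$, and $s'\le s-t_*$. The solution
starting from $(x,y)=(1,0)$ at $s'$ then has both $|x(s)|$ and $|y(s)|$ at
least $c\,e^{[X_i]}$. In (\ref{contrast}) keep only these $k$, and a unit
interval of $s'$ within distance $t_*+1$ of the minimum point of $X_i$ on
$[0,s]$. By (ii) we obtain $\ln\sigma(s)\ge R(s)-C\ln t$.

Outside a negligible event, every subinterval of $[0,t]$ of length $t^\beta$
contains a good time. Since $R$ is Lipschitz in time, we conclude that up to a
negligible event, for every $m\le t$,
\begin{equation}\label{sand}
\begin{split}
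\{\tau>m,\ R<-\eta\text{ on }[m,t]\}&\subset\{\tau>t\}\\
&\subset\{R<\eta\text{ on }[0,t]\}.
\end{split}
\end{equation}
The second inclusion holds for all $U$ near $U_c$.

We need four known facts on Brownian motion killed on leaving $\cal C$
\cite{Spitzer,DW,Cone}. First, $h$ is invariant under its transition
semigroup. Second, $Q_0(\vec r)=Q(\vec r;0,\infty)$ satisfies
$Q_0/h\to\text{const}>0$ as $\vec r\to0$. Third, for small $\vec r$ the
transition density from $\vec r$ to $\vec r\,'$ in unit time is at most
$Ch(\vec r)e^{-c|\vec r\,'|^2}$. Fourth, the path conditioned to survive for
unit time converges weakly to the meander of $\cal C$ as $\vec r\to0$.

For $|\vec r|\ge c$, comparison with a half-space gives
$Q_0\le C\,\text{dist}(\vec r,\partial{\cal C})\le Ch$, because $2\theta\ge1$.
Hence $Q_0\le Ch$ everywhere. The ratio $Q/Q_0$ is the conditional mean of a
Girsanov factor times the indicator that the largest rise is below $l$. By the
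third fact this product is uniformly integrable. For the meander, the largest
rise has no atom at $l$. Indeed, a positive rise cannot begin at time $0$, and
after any positive time the meander is absolutely continuous with respect to
Brownian motion, whose largest rise has the continuous law of $\max|W_i|$.
Therefore the limit (\ref{F}) exists, $F(v,\infty)>0$, and
\begin{equation}\label{QF}
Q(\vec r;v',l')=\big(F(v,l)+o(1)\big)\,h(\vec r)
\end{equation}
as $(\vec r,v',l')\to(0,v,l)$.

We now follow the quantities
\[
H(t)=\Ex\big(h(\vec X(t));\,\tau>t\big),\qquad G(t)=t^\theta\,\Pb(\tau>t)
\]
along powers of $2$. Call $t$ admissible if $|\Delta U|\le Mt^{-5/8}$ and
$L\ge t^{5/8}/M$. Every time below an admissible one is admissible. Up to such
a $t$ the drift displaces $\vec X$ by $O(\eta)$. By (\ref{fluct}) we have
$|\vec X|\le Ct^{1/2+\beta}$, so the floor $-L$ is not reached. Condition on
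the past at time $t/2$ and apply (\ref{couple}) to the subsequent increments.
Let ${\cal E}_\pm$ be the event that $\vec X(t/2)\pm C\eta\vec e+\vec W$ stays
in $\cal C$ for a time $t/2$. By (\ref{sand}), on $\{\tau>t/2\}$,
\[
{\cal E}_+\subset\{\tau>t\}\subset{\cal E}_- .
\]
Since $|\nabla h|\le C|\vec r|^{2\theta-1}$, a displacement $O(\eta)$ changes
$h$ by at most $C\eta\,t^{(1/2+\beta)(2\theta-1)}\le Ct^{\theta-1/10}$. The
negligible events contribute negligibly to all means, because
$|\vec X(t)|\le Ct$ and $\vec W$ has Gaussian tails. The invariance of $h$ and
the bound $Q_0\le Ch$ now give
\begin{equation}\label{rec}
\begin{split}
|H(t)-H(t/2)|&\le Ct^{-1/10}\big(1+G(t/2)\big),\\
G(t)-C_1H(t/2)&\le Ct^{-1/10}\big(1+G(t/2)\big),
\end{split}
\end{equation}
with a constant $C_1\ge1$. Thus $\Phi=\max(1,H,G/C_1)$ grows at most by a
factor $1+Ct^{-1/10}$ per step, and the product of these factors converges. For
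large admissible powers of two $t_0\le t$ we obtain
\begin{equation}\label{cauchy}
\Phi(t)\le C\Phi(t_0),\quad |H(t)-H(t_0)|\le Ct_0^{-1/10}\Phi(t_0).
\end{equation}

Fixing one $t_0$ shows that $\Phi$ is uniformly bounded. For
$\Delta U=\epsilon=0$ all times are admissible, so $H(2^j)$ converges. We
define $V$ as its limit. By (iii) and dominated convergence, $H(t_0)$ is
continuous at $\Delta U=\epsilon=0$ for each fixed $t_0$. Hence (\ref{cauchy})
gives $H(m)\to V$ along any sequence of parameters and admissible powers of two
$m\to\infty$.

To prove (\ref{main}), let $m$ be the largest power of $2$ below $t^{4/5}$,
which is admissible for suitable $M$. Outside a negligible event,
$|\vec X|\le Ct^\beta\sqrt m=o(\sqrt t)$ on $[0,m]$. A rise that begins before
$m$ and ends at a negative value is then smaller than $L-\eta$. By
(\ref{couple}) and (\ref{sand}), $\Pb(\tau>t)$ therefore lies, up to negligible
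terms, between the two values of
\[
\Ex\bigg(Q\Big(\frac{\vec X(m)\pm C\eta\vec e}{\sqrt{t-m}};v',l'_\pm\Big);\,
\tau>m\bigg),
\]
where $v'=\Delta U\sqrt{t-m}$ and $l'_\pm=(L\mp C\eta)/\sqrt{t-m}$. Here we
used $\lambda(k_i,U)s=\mu_i\Delta Us+O(1)$ for $s\le t$. Now apply (\ref{QF})
and the homogeneity of $h$. The shifts $\pm C\eta\vec e$ change $H(m)$ by at
most
\[
C\eta\,(t^\beta\sqrt m)^{2\theta-1}m^{-\theta}G(m)\le Ct^{3/8+\beta-2/5}\to0 .
\]
Both values thus equal $t^{-\theta}\big(VF(v,l)+o(1)\big)$, which is
(\ref{main}).

We must still show that $V>0$. Set $\Delta U=\epsilon=0$, and let $\tau_\ell$
be the first time at which $\sup_k\ln\|{\bf T}_k(s,0)\|$ reaches $\ell$. By
(\ref{norm}) and (\ref{sup}), it satisfies (\ref{sand}) with $\vec X$ replaced
by $\vec X-\ell\vec e$. Take $t_0=\ell^2$ to be a large power of $2$. Then
(\ref{rec}) and (\ref{cauchy}) hold for this problem from $t_0$ on, with
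constants independent of $\ell$. By (\ref{mom}), $\Phi(t_0)\le Ct_0^\theta$. By
(\ref{couple}), $|\vec X|$ stays below $\ell/2$ until $t_0$ with probability at
least $c$, so $H(t_0)\ge ct_0^\theta$. For one sufficiently large $\ell$,
(\ref{cauchy}) shows that the limit of $H$ is positive. The preceding paragraph
then gives $\Pb(\tau_\ell>t)\ge ct^{-\theta}$.

Rapid switching connects this to the given entrance state. For any $t_1$,
$\max_{s\le t_1}|\int_0^s\xi|$ is arbitrarily small with positive probability.
An integration by parts in Duhamel's formula shows that ${\bf T}_k(s,0)$ is
then uniformly close to $\text{diag}(e^{-s/T_q},e^{-\Lambda s})$. For large
$t_1$ it follows that, with positive probability, $\tau>t_1$ and
\[
\int_K dk\,\text{tr}\big({\bf T}_k(t_1,0){\bf S}_k{\bf T}_k(t_1,0)^\top\big)
<e^{-2\ell}\slam^2 .
\]
On this event $\tau-t_1$ is at least an independent copy of $\tau_\ell$. Hence
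$\Pb(\tau>t)\ge ct^{-\theta}$, and $V>0$.

Finally we prove (\ref{mean}). Let $\mu_1>0$, say, and $t_0=\Delta U^{-2}$.
Since (\ref{main}) holds along all sequences, $\Pb(\tau>t)\le Ct^{-\theta}$ for
$t\le t_0$. For $t>t_0$, split $Y_1(t)$ into its increments between the times
$t,t_0,t_0/2,t_0/4,\dots$ For each increment, bound the event $\tau>t$ by
survival until that increment begins, and use (\ref{mom}). This gives
\begin{align*}
\|Y_1(t)\,1_{\tau>t}\|_4&\le C\sqrt t\,t_0^{-\theta/4}
+C\sum_{j\ge0}(2^{-j}t_0)^{1/2-\theta/4}\\
&\le C\sqrt t\,t_0^{-\theta/4}.
\end{align*}
By the second inclusion in (\ref{sand}), $\tau>t$ implies
$Y_1(t)\le\eta-\lambda(k_1,U)t\le-c\,\Delta Ut$, outside a negligible event.
Markov's inequality yields $\Pb(\tau>t)\le Ct_0^{-\theta}(t_0/t)^2$. Thus
$t_0^\theta\,\Pb(\tau>st_0)\le C\min(s^{-\theta},s^{-2})$, which is integrable
because $\theta<1$. Dominated convergence in
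$\bar\tau=t_0\int_0^\infty\Pb(\tau>st_0)\,ds$ completes the proof.

We have derived the laminar-phase laws of stochastically driven EC for the
contrast of the whole pattern. With one marginal wave number, the continuum of
stable modes affects only the amplitude $V$. This accounts for the success of
the single-mode simulations and for the exponent $-3/2$ measured inside each
regime \cite{John99}. Where the regimes meet, a burst can start in either roll
system, and the exponent depends on the material through $\rho$.

These results concern the linearized equations with a prescribed entrance
state. The anomalous exponent requires both bands to be populated, as in (ii).
If one band is empty and $\epsilon=0$, it can be removed from $K$, and $-3/2$
is recovered. How often a burst populates both bands depends on nonlinear terms
that we have not treated. An experimental test should therefore tune the mean
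frequency to the transition and select the laminar phases that begin with both
roll systems at comparable amplitude. For these, (\ref{main}) predicts the
steeper power law at times long compared with the relaxation times and short
compared with $L^2/D_{ii}$.

\end{document}
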